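# A Short Proof of the Existence of an Invariant Measure for the Loop Space of a Compact Symmetric Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=U/K$ be a compact symmetric space, with $U$ simply connected. Pickrell showed that the formal completion of the loop space of $X$ carries a probability measure invariant under the polynomial loops in $U$. We give a short proof which treats all $X$ at once. The necessary compactness is deduced from an elementary bound for the logarithmic derivative of a rational function.

## §0. Introduction.

Let $U$ be a simply connected compact Lie group, $G$ its complexification, and $L_{pol}U$ the group of loops in $U$ with finite Fourier series. In [Pi1] Pickrell found a substitute for Haar measure on this group. It is a biinvariant probability measure on the formal completion

$$\mathbf LG=G(\mathbb C((z^{-1})))\times_{G(\mathbb C[z,z^{-1}])}G(\mathbb C((z))).\tag{0.1}$$

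In [Pi2] he extended the result to loops in symmetric spaces. The purpose of this note is to give a simpler proof of that extension. We first recall the definitions.

A point of $\mathbf LG$ is a class $[l,r]$, where $[l\eta,r]=[l,\eta r]$ for $\eta\in G(\mathbb C[z,z^{-1}])$. Polynomial loops act on both sides by the homeomorphisms $h[l,r]k=[hl,rk]$. The *top stratum* consists of the classes

$$[g_-,b],\qquad g_-\in G(\mathbb C[[z^{-1}]]),\quad g_-(\infty)=1,\quad b\in G(\mathbb C[[z]]).\tag{0.2}$$

It is an open subset of $\mathbf LG$, topologized by convergence of coefficients. The factors $g_-$ and $b$ are unique, and we call them Riemann–Hilbert coordinates. We write $g_0=b(0)$.

Now let $\Theta$ be an involution of $U$ with fixed group $K$. Every simply connected compact symmetric space has the form $X=U/K$. Extend $\Theta$ holomorphically to $G$, and let $*$ be the antiholomorphic anti-involution of $G$ which equals inversion on $U$. The real form $G_{\mathbb R}$ is the fixed group of $g\mapsto g^{-*\Theta}$, and $g\mapsto gg^{*\Theta}$ embeds $G/G_{\mathbb R}$ in $G$.

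On series, $*$ also replaces $z$ by $z^{-1}$, while $\Theta$ leaves $z$ alone. Thus $[l,r]^{*\Theta}=[r^{*\Theta},l^{*\Theta}]$ defines an involution of $\mathbf LG$. The formal completion $\mathbf L(G/G_{\mathbb R})$ of the loop space of $X$ is the identity component of its fixed set. A loop $h\in L_{pol}U$ acts by

$$h\cdot g=hgh^{*\Theta}=hgh^{-\Theta}.$$

**Theorem (0.3)** ([Pi2], Theorem (0.13)). *For every such pair $(U,\Theta)$, the space $\mathbf L(G/G_{\mathbb R})$ carries a Borel probability measure which is invariant under $L_{pol}U$.*

When $\Theta$ interchanges the factors of a product of two copies of a group, this is the theorem of [Pi1].

The most direct proof I know of is the one in [Pi2]; see also the later account in [Pi3]. The measures constructed recently by Baverez [Ba] are related, but they are quasi-invariant and describe a single Riemann–Hilbert factor. Pickrell's method is to take a high temperature limit of Wiener measure, which is asymptotically invariant by work of the Malliavins [MM]. The difficulty is to show that no mass escapes to infinity in the coordinates (0.2). In [Pi2] this requires explicit formulas for the action of root subgroups, and an analysis of $g_0$ by reduction to two rank one cases. An argument with the affine Weyl group shows that the random loops lie in the top stratum.

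We keep this framework, but obtain compactness from two observations.

1. Along certain circle subgroups of $L_{pol}U$, each coefficient $f$ of $g_-$ is a rational function of bounded degree. Its logarithmic derivative $Df/f$ is therefore bounded on most of every orbit. For asymptotically invariant measures, it follows that $Df/f$ is bounded in probability.

2. The derivative $Df$ is linear in the direction of differentiation. The bound therefore persists in the complex directions $\mathfrak gz$ and $\mathfrak gz^{-1}$, where no invariance is available. In the direction $\mathfrak gz$ the involution drops out, and the first coefficients satisfy $Df=-cf^2$, which bounds them. The remaining coordinates, including $g_0$, appear in the derivatives of coordinates already bounded.

No case distinctions and no Kac–Moody theory are needed. We take only definitions from [Pi1] and [Pi2]. Beyond basic Lie theory, we quote the theorems of Girsanov, Prokhorov and Chevalley, and the classical facts about Fredholm and Toeplitz operators stated in §2.

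Several ingredients have antecedents. The circle subgroups lie in conjugates of Pickrell's root subgroup $i_0(SU(2))$. The equation $Df=-cf^2$ is the infinitesimal form of a linear fractional action which he uses, and he also argues by induction on the order of the coefficient. Our bound on logarithmic derivatives is a crude form of an inequality of Macintyre and Fuchs [MF]. Preventing escape of mass by means of functions of bounded degree along orbits is the idea behind the nondivergence theorems of Margulis and Dani; see [KM].

The paper is arranged as follows. In §1 we fix notation. In §2 we introduce random loops and show that they factor. The main estimate is in §3, and Theorem (0.3) is proved in §4. Appendix A contains a short construction of the random loops.

## §1. Root Vectors and Riemann–Hilbert Coordinates.

Fix an embedding $U\subset SU(m)$. Then $G$ is a connected semisimple algebraic subgroup of $SL(m,\mathbb C)$, and $*$ is the Hermitian adjoint. The automorphism $\Theta$ is algebraic, and it is complex linear on $\mathfrak g$. The form $\operatorname{tr}(xy)$ is nondegenerate on $\mathfrak g$, because $\operatorname{tr}(xx^*)>0$ for $x\ne0$.

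In each simple ideal of $\mathfrak g$ choose a highest root vector $v$, relative to a maximal torus of $U$, scaled so that $[[v,v^*],v]=2v$. Let $\mathcal O$ be the set of all $U$-conjugates of these vectors. Its span is an ideal, so $\mathcal O$ spans $\mathfrak g$. For $v\in\mathcal O$ put

$$\xi_v=vz-v^*z^{-1}.$$

This is a loop in $\mathfrak u$.

**Lemma (1.1).** *Let $v\in\mathcal O$.*

*(a) For $y\in\mathfrak g$ we have $[v,[v,y]]=-2\operatorname{tr}(vy)\,v/\operatorname{tr}(vv^*)$.*

*(b) Let $h_t=\exp(t\xi_v)$. The entries of $h_t$ and $h_t^\Theta$ are Laurent polynomials in $z$ and $e^{it}$.*

*(c) As $v$ ranges over $\mathcal O$, the $\xi_v$ span $\mathfrak gz+\mathfrak gz^{-1}$ over $\mathbb C$.*

*Proof of (1.1).* For (a) we may assume that $v$ belongs to a highest root $\theta$, and that $y$ is a weight vector. Both sides vanish unless $y$ has weight $-\theta$. For $y=v^*$ the identity is our normalization.

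For (b), let $\iota:SL(2,\mathbb C)\to G$ be the homomorphism determined by $v$ and $v^*$. Both $\iota$ and $\Theta\circ\iota$ are polynomial maps, and

$$h_t=\iota\begin{pmatrix}\cos t&z\sin t\\-z^{-1}\sin t&\cos t\end{pmatrix}.$$

For (c), the torus action shows that $iv\in\mathcal O$. We have $\xi_v-i\xi_{iv}=2vz$ and $\xi_v+i\xi_{iv}=-2v^*z^{-1}$. ∎

For a point (0.2) of the top stratum we write

$$g_-=1+A_1z^{-1}+A_2z^{-2}+\cdots=\exp(y_1z^{-1}+y_2z^{-2}+\cdots).\tag{1.2}$$

The $y_n\in\mathfrak g$ are arbitrary. We have $A_1=y_1$, and $A_{n+1}-y_{n+1}$ is a polynomial in $y_1,\dots,y_n$.

Let $Y$ be the identity component of $\{g\in G:g^{*\Theta}=g\}$. It is closed in $G$. Since $G$ is connected, $Y$ contains $ll^{*\Theta}$ for every $l\in G$. Define

$$S=\{[g_-,\,g_0g_-^{*\Theta}]:g_0\in Y\}\simeq Y\times\prod_{n\ge1}\mathfrak g,\tag{1.3}$$

with coordinates $g_0,y_1,y_2,\dots$. This is a connected Polish space. It contains $1$ and is fixed pointwise by $*\Theta$, so $S\subset\mathbf L(G/G_{\mathbb R})$.

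**Lemma (1.4).** *Let $h\in L_{pol}U$, and let $g=[g_-,b]$ and $g'=[g_-',b']$ lie in $S$. Then $g'=h\cdot g$ if and only if*

$$g_-^{-1}h^{-1}g_-'=b\,h^{-\Theta}\,b'^{-1}\tag{1.5}$$

*as formal series. In particular, the set of such pairs $(g,g')$ is closed in $S\times S$.*

*Proof of (1.4).* By definition, $g'=h\cdot g$ means that $g_-'=hg_-\eta$ and $bh^{-\Theta}=\eta b'$ for some $\eta\in G(\mathbb C[z,z^{-1}])$. This gives (1.5). Conversely, if (1.5) holds, the common value lies in both $G(\mathbb C((z^{-1})))$ and $G(\mathbb C((z)))$, so it serves as $\eta$. Each coefficient in (1.5) is a continuous function of $(g,g')$. ∎

## §2. Random Loops and Their Factorization.

Let $LU$ be the group of continuous loops in $U$, with the uniform topology. For a smooth loop $h$, parameterized by $z=e^{2\pi is}$, let $\mathcal E(h)=\int_0^1|h^{-1}\partial_sh|^2ds$. The following is proved in Appendix A.

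**Proposition (2.1).** *There are Borel probability measures $\nu_\beta$ on $LU$, for $\beta>0$, with the following properties. They are carried by Hölder continuous loops. For each smooth $h\in LU$, left multiplication by $h$ preserves $\nu_\beta$-null sets, and for all Borel sets $E$,*

$$|\nu_\beta(h^{-1}E)-\nu_\beta(E)|\le\big(e^{\beta\mathcal E(h)}-1\big)^{1/2}.\tag{2.2}$$

For a continuous loop $g$ in $G$, the Toeplitz operator $\mathcal T(g)$ is the compression of multiplication by $g$ to the Hardy space $H^2(S^1,\mathbb C^m)$. It depends linearly and continuously on the matrix function $g$, for the uniform norm. We use two classical facts.

**(F1)** ([CG]) $\mathcal T(g)$ is Fredholm. If $g$ is Hölder continuous and $\mathcal T(g)$ is invertible, then $g=g_-b$ on $S^1$, with $g_-(\infty)=1$. Here $g_-$ and $b$ are continuous maps of the closed outer and inner disks, respectively, into $GL(m,\mathbb C)$, holomorphic in the interiors.

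**(F2)** ([GGK], Chapter XI) An entire family of Fredholm operators which is invertible at one point is invertible outside a discrete subset of $\mathbb C$.

The factors in (F1) are unique, by Liouville's theorem. Let $\Omega$ be the Borel set of Hölder continuous $u\in LU$ for which $\mathcal T(uu^{-\Theta})$ is invertible. For $u\in\Omega$, factor $g=uu^{-\Theta}$ as in (F1), and identify $g_-$ and $b$ with their Taylor series.

**Lemma (2.3).** *The formula $\kappa(u)=[g_-,b]$ defines a continuous map $\kappa:\Omega\to S$. If $h\in L_{pol}U$ and $u,hu\in\Omega$, then $\kappa(hu)=h\cdot\kappa(u)$.*

*Proof of (2.3).* By Chevalley's theorem ([Bo], §5), $G$ is the stabilizer of a line in some rational representation $\rho$ of $GL(m,\mathbb C)$. Since $G$ has no nontrivial characters, it is the stabilizer of a vector $\omega$. On $S^1$ we have $\rho(g_-)^{-1}\omega=\rho(b)\omega$. The two sides combine to a holomorphic function on the sphere, which must be the constant $\omega$. Hence $g_-$ and $b$ take values in $G$.

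Since $g^{*\Theta}=g$, uniqueness of the factorization gives $g_0^{*\Theta}=g_0$ and $b=g_0g_-^{*\Theta}$. Evaluating at $z=1$, we find $g_0=ll^{*\Theta}$ with $l=g_-(1)^{-1}u(1)$. Thus $\kappa(u)\in S$.

The columns of $b^{-1}$ are the images under $\mathcal T(g)^{-1}$ of the constant basis vectors, and $g_-=gb^{-1}$. This proves continuity.

Finally, let $g_-'$ and $b'$ be the factors attached to $hu$. Then $g_-'b'=hg_-bh^{-\Theta}$, so (1.5) holds on $S^1$. Comparing Fourier coefficients, it holds for formal series. ∎

**Lemma (2.4).** *For every $\beta$ we have $\nu_\beta(\Omega)=1$.*

*Proof of (2.4).* Let $Z$ be the set of $u\in LU$ for which $\mathcal T(uu^{-\Theta})$ is not invertible. It is closed and does not contain $1$. We must show that it is null.

Let $H$ be the set of smooth $h\in LU$ for which $Z\setminus h^{-1}Z$ is null. By quasi-invariance, $H$ is closed under products. We claim that $e^\xi\in H$ for every smooth loop $\xi$ in $\mathfrak u$.

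Put $E=Z\setminus e^{-\xi}Z$, and fix $u\in LU$. If $e^{t\xi}u\in E$ for some real $t$, then the entire family

$$t\mapsto\mathcal T(e^{t\xi}uu^{-\Theta}e^{-t\xi^\Theta})$$

is invertible somewhere. By (F2), the set of real $t$ with $e^{t\xi}u\in E$ is therefore countable, for every $u$. By Fubini's theorem, $e^{-t\xi}E$ is null for almost every $t$. So $E$ is null, which proves the claim.

Because $U$ is simply connected, $LU$ is connected. Products of such exponentials are therefore dense, and $H$ contains a countable dense subset $H_0$ of $LU$. Each $u\in Z$ is moved out of $Z$ by some $h\in H_0$. Hence $Z$ is the union of the null sets $Z\setminus h^{-1}Z$, $h\in H_0$. ∎

From now on $g_-$, $b$, $g_0$, $A_n$ and $y_n$ are regarded as functions on $\Omega$.

## §3. Logarithmic Derivatives.

For a formal series, the subscripts $<0$ and $\ge0$ select the corresponding powers of $z$. For $\xi\in\mathfrak gz+\mathfrak gz^{-1}$, define functions $D_\xi A_n$ on $\Omega$ by

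$$\sum_{n\ge1}(D_\xi A_n)z^{-n}=g_-\big(g_-^{-1}\xi g_--b\,\xi^\Theta b^{-1}\big)_{<0}.\tag{3.1}$$

This expression is complex linear in $\xi$. By a *coefficient* we mean a function $f=\ell(A_n)$, where $\ell$ is a complex linear functional on matrices. We then write $D_\xi f=\ell(D_\xi A_n)$.

**Lemma (3.2).** *Let $f$ be a coefficient, let $v\in\mathcal O$, and put $\xi=\xi_v$ and $h_t=e^{t\xi}$. There is an integer $d$ such that the following hold for every $u\in\Omega$, on the open set of real $t$ for which $h_tu\in\Omega$.*

*(a) There are polynomials $P,Q$ of degree at most $d$, with $Q(1)\neq0$, such that $f(h_tu)=P(e^{it})/Q(e^{it})$ whenever $Q(e^{it})\ne0$.*

*(b) $\frac d{dt}f(h_tu)=(D_\xi f)(h_tu)$.*

*Proof of (3.2).* By (1.1)(b), there is an $N$ such that $h_t^{\pm1}$ and $h_t^{\pm\Theta}$ involve only powers of $z$ and $e^{it}$ between $-N$ and $N$. Let $g_-,b$ be the factors attached to $u$, and $g_{-,t},b_t$ those attached to $h_tu$. By (1.5),

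$$\eta_t:=g_-^{-1}h_t^{-1}g_{-,t}=b\,h_t^{-\Theta}b_t^{-1}.\tag{3.3}$$

The two expressions together show that $\eta_t$ involves only the powers $z^j$ with $|j|\le N$. Since $g_{-,t}=h_tg_-\eta_t$ and $b_t^{-1}=h_t^\Theta b^{-1}\eta_t$, it solves

$$(h_tg_-\eta)_{\ge0}=1,\qquad(h_t^\Theta b^{-1}\eta)_{<0}=0.\tag{3.4}$$

This is a finite linear system for the $(2N+1)m^2$ entries of $\eta=\sum_{|j|\le N}\eta_jz^j$. Its matrix consists of Laurent polynomials in $e^{it}$ of degree at most $N$.

At $t=0$ the homogeneous system has only the zero solution. Indeed, $(g_-\eta)_{\ge0}=0$ forces $\eta_{\ge0}=0$, and $(b^{-1}\eta)_{<0}=0$ forces $\eta_{<0}=0$. So some square subsystem has a determinant which is nonzero at $t=0$. Wherever this determinant is nonzero, Cramer's rule gives $\eta_t$, and hence the coefficients of $g_{-,t}$ and $b_t^{-1}$. They are rational functions of $e^{it}$, regular at $t=0$, with degrees bounded in terms of $N$ and $m$. This proves (a).

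We may now differentiate (3.3) at $t=0$, obtaining

$$-g_-^{-1}\xi g_-+g_-^{-1}\tfrac d{dt}g_{-,t}=-b\,\xi^\Theta b^{-1}+b\,\tfrac d{dt}(b_t^{-1}).$$

The second term on the left has only negative powers of $z$, and the second term on the right has none. Taking negative parts gives (b) at $t=0$. For other $t$, replace $u$ by $h_tu$. ∎

For Borel functions $F,f:\Omega\to\mathbb C$, write $F\preceq f$ if

$$\lim_{R\to\infty}\ \limsup_{\beta\to0}\ \nu_\beta\{|F|>R|f|\}=0.$$

We say that $F$ is *tight* if $F\preceq1$, and that a matrix valued function is tight if its entries are. The relation $\preceq$ is transitive. For fixed $f$, the functions $F\preceq f$ form a complex vector space. Products of tight functions are tight.

**Proposition (3.5).** *For every coefficient $f$ and every $\xi\in\mathfrak gz+\mathfrak gz^{-1}$, we have $D_\xi f\preceq f$. In particular, if $A_n$ is tight, then so is $D_\xi A_n$.*

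*Proof of (3.5).* By linearity and (1.1)(c), we may assume that $\xi=\xi_v$. Let $E=\{u\in\Omega:|D_\xi f|>R|f|\}$. Fix $u\in\Omega$, and take $P,Q$ as in (3.2).

If $P=0$, then $h_tu\in E$ for at most finitely many $t\in[0,2\pi]$. Otherwise let $\zeta_j$ be the zeros of $PQ$, with multiplicity; there are at most $2d$ of them. If $h_tu\in E$ and $e^{it}$ is not one of these zeros, then

$$R<\Big|\frac{P'}{P}(e^{it})-\frac{Q'}{Q}(e^{it})\Big|\le\sum_j\frac1{|e^{it}-\zeta_j|}.$$

So $e^{it}$ is within $2d/R$ of some $\zeta_j$. A disk of radius $r$ meets the unit circle in an arc of length at most $2\pi r$. In either case, the proportion of $t\in[0,2\pi]$ with $h_tu\in E$ is at most $4d^2/R$.

This bound does not depend on $u$. By (2.4) and Fubini's theorem,

$$\frac1{2\pi}\int_0^{2\pi}\nu_\beta(h_t^{-1}E)\,dt\le\frac{4d^2}R.$$

The energies $\mathcal E(h_t)$ are bounded, so (2.2) gives $\limsup_{\beta\to0}\nu_\beta(E)\le4d^2/R$. ∎

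## §4. Proof of Theorem (0.3).

**Tightness.**

Let $x\in\mathfrak g$, and take $\xi=xz$ in (3.1). The term containing $\Theta$ has no negative part, and $(g_-^{-1}xzg_-)_{\ge0}=xz+[x,A_1]$. So the right side of (3.1) equals $z[x,g_-]-g_-[x,A_1]$, that is,

$$D_{xz}A_n=[x,A_{n+1}]-A_n[x,A_1].\tag{4.1}$$

Taking $\xi=xz^{-1}$ instead, the coefficient of $z^{-1}$ in (3.1) is

$$D_{xz^{-1}}A_1=x-g_0x^\Theta g_0^{-1}.\tag{4.2}$$

**Lemma (4.3).** *Each $y_n$ is tight, and so is $\operatorname{Ad}(g_0)$.*

*Proof of (4.3).* Let $v\in\mathcal O$ and $f=\operatorname{tr}(vA_1)$. By (4.1), cyclicity of the trace, and (1.1)(a),

$$D_{vz}f=-\operatorname{tr}\big(vA_1[v,A_1]\big)=\tfrac12\operatorname{tr}\big(A_1[v,[v,A_1]]\big)=-\frac{f^2}{\operatorname{tr}(vv^*)}.$$

Proposition (3.5) gives $f^2\preceq f$. Since $\{|f^2|>R|f|\}=\{|f|>R\}$, this says that $f$ is tight. As $\mathcal O$ spans $\mathfrak g$ and the trace form is nondegenerate, $y_1=A_1$ is tight.

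Suppose that $y_1,\dots,y_n$ are tight. Then so are $A_1,\dots,A_n$ and $A_{n+1}-y_{n+1}$. By (3.5) and (4.1), $[x,A_{n+1}]$ is tight for every $x\in\mathfrak g$, and hence so is $[x,y_{n+1}]$. Since $\mathfrak g$ has trivial center, $y_{n+1}$ is tight.

Finally, (3.5) and (4.2) show that $g_0x^\Theta g_0^{-1}$ is tight for every $x\in\mathfrak g$. ∎

The map $\operatorname{Ad}:G\to\operatorname{End}(\mathfrak g)$ is proper, because it has finite kernel and its image is closed in $SL(\mathfrak g)$. Let $\mu_\beta=\kappa_*\nu_\beta$, for $\beta=1,\frac12,\frac13,\dots$. By (4.3), for each factor of the product (1.3), the marginals of the $\mu_\beta$ form a tight sequence of measures. The $\mu_\beta$ are therefore tight on $S$. By Prokhorov's theorem [Bi], a subsequence converges weakly to a probability measure $\mu$ on $S\subset\mathbf L(G/G_{\mathbb R})$.

**Invariance.**

Fix $h\in L_{pol}U$. By (2.4) and quasi-invariance, the pair $(\kappa(u),\kappa(hu))$ is defined for $\nu_\beta$-almost every $u$. Let $\pi_\beta$ be its distribution on $S\times S$. By (2.3), $\pi_\beta$ is carried by

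$$\Gamma_h=\{(g,g')\in S\times S:g'=h\cdot g\},$$

which is closed by (1.4).

The first marginal of $\pi_\beta$ is $\mu_\beta$. By (2.2), the second differs from $\mu_\beta$ by $O(\beta^{1/2})$ in total variation. Along our subsequence both marginals converge to $\mu$, so the $\pi_\beta$ are tight and have a weak limit point $\pi$. This measure is carried by $\Gamma_h$, and both of its marginals are $\mu$. For every Borel set $E\subset\mathbf L(G/G_{\mathbb R})$,

$$\mu\{g:h\cdot g\in E\}=\pi\{(g,g'):h\cdot g\in E\}=\pi\{(g,g'):g'\in E\}=\mu(E).$$

This proves Theorem (0.3). ∎

**Remarks (4.4).** (a) We have used nothing about the $\nu_\beta$ beyond Proposition (2.1), and the rate in (2.2) is immaterial. The argument therefore also gives tightness for the Wiener measures used in [Pi2].

(b) The argument does not address Pickrell's conjecture that the invariant measure is unique.

## Appendix A. Asymptotically Invariant Random Loops.

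Proposition (2.1) is a version of the asymptotic invariance discovered in [MM]. We need only left translations, so we can close up an unconditioned Brownian path instead of conditioning it. This uses the cocompactness of loops among paths, which Pestov [Pe] also exploits in proving amenability.

*Proof of (2.1).* Give $\mathfrak u$ the norm $|x|^2=\operatorname{tr}(xx^*)$, and let $w$ be a standard Brownian motion in $\mathfrak u$. Let $B:[0,1]\to U$ solve the Stratonovich equation

$$dB=\beta^{-1/2}B\circ dw,\tag{A.1}$$

where $B(0)$ is Haar distributed and independent of $w$. The paths of $B$ are Hölder continuous.

Let $h$ be a smooth loop. Then $hB$ starts at a Haar distributed point. It solves (A.1) with $w$ replaced by $\tilde w=w+\int a\,ds$, where

$$a=\beta^{1/2}B^{-1}(h^{-1}\partial_sh)B,\qquad\int_0^1|a|^2ds=\beta\mathcal E(h).$$

Put $M=\exp\big(-\int_0^1\langle a,dw\rangle-\frac12\beta\mathcal E(h)\big)$. By Girsanov's theorem ([RY], Chapter VIII), under the measure $M\,d\mathbb P$ the process $\tilde w$ is a Brownian motion independent of $B(0)$, and $B(0)$ is still Haar distributed. By uniqueness in law for (A.1), for every Borel set $F$ of paths,

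$$\mathbb P(B\in F)=\mathbb E\big[M\,1_{\{hB\in F\}}\big].$$

Since $M>0$, the laws of $B$ and $hB$ have the same null sets. Since $\mathbb EM=1$ and $\mathbb EM^2=e^{\beta\mathcal E(h)}$, the two laws differ on any set by at most

$$\mathbb E|M-1|\le\big(e^{\beta\mathcal E(h)}-1\big)^{1/2}.$$

Now choose a Borel right inverse $c:U\to\mathfrak u$ of the exponential map, and set

$$u(e^{2\pi is})=B(s)\exp\big(s\,c(B(1)^{-1}B(0))\big).$$

This is a Hölder continuous loop. Replacing $B$ by $hB$ does not change $B(1)^{-1}B(0)$, so it replaces $u$ by $hu$. The law $\nu_\beta$ of $u$ therefore has all the required properties. ∎
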